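# Safety Verification of Asynchronous Pushdown Systems with First-Class Closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of recursive processes that exchange functions over unbounded and unordered channels. Kochems and Ong showed that coverability is decidable for first-order processes whose stacks hold boundedly many frames that can receive. We extend their shape constraint to a simply typed language in which closures of any order may be stored, composed, copied, sent in messages and passed to new processes. Closures do not themselves receive, and channels are ranked so that a closure sends only on channels of lower rank than the one that carries it. We prove that coverability is decidable. It is $\mathbf F_{k+2}$-complete when the ranks go up to $k\ge1$, and Ackermann-complete in general, whatever the order of the closures. Dropping the shape constraint, the ranks or the ban on receiving makes the problem undecidable, even for a single process.

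## 1 Introduction

Programs in languages such as Erlang combine recursion, asynchronous communication and functions as values. The first two features are captured by networks of pushdown processes that are created dynamically and communicate over unbounded, unordered channels. Safety is undecidable for such networks [19], and the classical remedy is to let a process receive only on an empty stack [22, 11]. Kochems and Ong [13] found a much weaker restriction. Call a procedure *commutative* if it never receives. Their *shape constraint* bounds the number of non-commutative frames on each stack and leaves the commutative frames unrestricted. Coverability is then decidable, and in fact Tower-complete [14].

The third feature is absent from these models, whose messages and stack symbols range over finite sets. The Erlang verifier Soter [10] replaces closures by a finite abstraction. Majumdar, Thinniyam and Zetzsche [16] allow higher-order computation inside a task, but posted tasks are names from a finite alphabet, so no closure outlives the task that built it.

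Can safety be decided exactly when closures are kept by processes and travel between them? We show that it can, under three conditions. Stacks are shaped. Closures are commutative, although they may start processes that receive. Channels have *ranks*, and a closure carried by a channel sends only on channels of lower rank. Writing $k$ for the largest rank, called the *depth*, we prove the following.

- Coverability is decidable for closures of every order. It lies in $\mathbf F_{k+2}$ for each $k\ge1$, and in Ackermann when $k$ is part of the input (Theorem 2).
- These bounds are tight at every depth (Theorem 3).
- None of the three conditions can be dropped, and exact reachability is undecidable (Theorem 4).

The model of [13] lies at depth 1. Adding closures of all orders at that depth therefore keeps the problem in Tower.

The decision procedure of [13] rests on a well-quasi-order. Here that route would need a well-quasi-order on higher-order functions, a statement of the kind conjectured by Asada and Kobayashi [3]. We avoid it by combining two observations. A short run consumes few messages, so it distinguishes only finitely many classes of closures. Conversely, once there are finitely many classes, Rackoff's argument [18] yields short runs. Each observation presupposes the other, and the ranks break the circle. Bounding the number of messages of rank below $j$ leaves finitely many classes of messages of rank $j$, and Rackoff's induction over these classes then bounds the number of messages of rank $j$.

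**Example 1.** The program below is an event broker, written in Erlang with channels. The broker keeps its subscribers in one closure. Clients may extend this closure, transform it with a piece of middleware, or apply it to an event. Events are callbacks, which a pool of workers executes under a lock.

```erlang
broker(Notify) ->
  receive toBroker:
    subscribe(G) -> broker(fun(E) -> Notify(E), G(E) end);
    install(W)   -> broker(W(Notify));
    publish(E)   -> Notify(E), broker(Notify)
  end.

retry(N) -> fun(E) -> N(E), N(fun() -> toLog ! again, E() end) end.

client() ->
  case (*) of
    1 -> toBroker ! subscribe(fun(E) -> toPool ! job(E) end);
    2 -> toBroker ! install(retry);
    3 -> toBroker ! publish(fun() -> toLog ! entry end)
  end, client().

worker()    -> receive toPool: job(E) ->
                 receive toLock: free -> critical(E) end end.
critical(E) -> E(), toLock ! free, worker().
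```

Each installation of `retry` doubles the number of jobs per event, and the jobs carry closures of unbounded size. A typical safety question is whether two workers can be at `critical` at once.

*A Computational Model.* We represent commutative code by a nondeterministic higher-order recursion scheme whose effects are sends and spawns. Code that receives is represented by pushdown rules that take closures as parameters. As usual, finite data is encoded in the names of procedures and channels.

*Outline.* Section 2 defines the model and Section 3 translates it into nets whose tokens carry closures. Section 4 gives the decision procedure, Section 5 the lower bounds and undecidability results, and Section 6 discusses earlier work. Proofs not given in the text are in the appendix.

*Notation.* We write $[\cdot]$ for finite multisets and $\oplus,\ominus,\le$ for their sum, difference and inclusion. The fast-growing functions are $F_0(x)=x+1$, $F_{i+1}(x)=F_i^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$. Following Schmitz [21], $\mathbf F_\alpha$ is the class of problems decidable in time $F_\alpha(p(n))$ for some $p$ from a lower level of the Grzegorczyk hierarchy, and hardness refers to reductions from those lower levels. Thus $\mathbf F_3$ is Tower and $\mathbf F_\omega$ is Ackermann.

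## 2 Higher-Order Asynchronous Pushdown Systems

**Preliminaries.** Fix a depth $k$. For $0\le j\le k$ there is a type $\mathsf{com}_j$ of *rank* $j$, the type of code that may send on channels of rank at most $j$. If the rank of $\sigma$ is at most that of $\tau$, then $\sigma\to\tau$ is a type with the rank of $\tau$. The order of types is unrestricted.

Fix a finite set of *ports*. A port $p$ has a rank $r(p)\le k$ and a list of argument types $\tau_1,\dots,\tau_n$, each of rank **less than** $r(p)$. In particular, ports of rank 0 have no arguments.

*Terms* are built by well-typed application from variables, finitely many typed *commutative procedures*, and the constants

$$\mathsf{skip}:\mathsf{com}_j,\qquad (;):\mathsf{com}_i\to\mathsf{com}_{i'}\to\mathsf{com}_j\ \ (i,i'\le j),\qquad p!:\tau_1\to\dots\to\tau_n\to\mathsf{com}_{r(p)}.$$

A *command* is a term of some type $\mathsf{com}_j$, and a *closure* is a closed term. Where a higher rank is expected, a command $M$ stands for $M;\mathsf{skip}$. A commutative procedure $C:\tau_1\to\dots\to\tau_n\to\mathsf{com}_j$ has finitely many rules $C\,\vec x\to M$, where $M:\mathsf{com}_j$ has its variables among $\vec x$. Anonymous functions are expressed by lambda lifting. A *token* $p(\vec V)$ consists of a port and closures of its argument types, and has rank $r(p)$.

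A command is flattened into a word by $\lfloor\mathsf{skip}\rfloor=\epsilon$, $\lfloor M;N\rfloor=\lfloor M\rfloor\lfloor N\rfloor$, and $\lfloor M\rfloor=M$ otherwise. Words are evaluated at their left end:

$$(C\,\vec V)\,\beta\ \to\ \lfloor M[\vec V/\vec x]\rfloor\,\beta\quad\text{if } C\,\vec x\to M\text{ is a rule},\tag{1}$$

$$(p!\,\vec V)\,\beta\ \to\ \beta\quad\text{emitting } p(\vec V).\tag{2}$$

For a closed command $M$, we write $M\Downarrow_{\mathsf{part}}\mu$ if some finite sequence of steps from $\lfloor M\rfloor$ emits exactly the multiset $\mu$. We write $M\Downarrow_{\mathsf{done}}\mu$ if some such sequence ends in $\epsilon$. A command of rank $j$ emits only tokens of rank at most $j$.

### 2.1 Systems

**Definition 1.** A *system* of depth $k\ge1$ consists of ports and commutative procedures as above. Its ports are divided into *channels* and *non-commutative procedures*, whose tokens are called *messages* and *calls* respectively. There is a start procedure $\mathit{Main}$ without arguments, and each non-commutative procedure $A$ has finitely many rules

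$$A(\vec x)\to a\,\alpha .$$

The action $a$ is $\epsilon$, a receive $c?(\vec y)$ on a channel $c$, or an emission $p!\,\vec M$. The word $\alpha$ consists of calls $B(\vec M)$ and of commands of rank less than $k$. Terms may use the variables $\vec x$, and also $\vec y$ after a receive.

When nothing takes arguments and $k=1$, this is the model of [13], with stacks read as words as in [14].

### 2.2 Standard Semantics

**Definition 2.** A *process* is a nonempty word of calls and flattened closed commands, with its top on the left. A *configuration* $\Pi\lhd\Gamma$ consists of a multiset of processes and a multiset of messages. The initial configuration is $[\mathit{Main}]\lhd[\,]$. In one step, one process performs (1), (2), or

$$A(\vec V)\,\beta\ \to\ \lfloor\alpha\theta\rfloor\,\beta\quad\text{if } A(\vec x)\to a\,\alpha\text{ is a rule}.\tag{3}$$

Here $\theta$ maps $\vec x$ to $\vec V$, and flattening leaves calls unchanged. If $a=c?(\vec y)$, a message $c(\vec W)$ is removed from $\Gamma$ and $\theta$ also maps $\vec y$ to $\vec W$. If $a=p!\,\vec M$, the token $p(\vec M\theta)$ is emitted. An emitted message joins $\Gamma$, an emitted call becomes a new process, and a process that becomes empty disappears.

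### 2.3 Coverability and Shaped Stacks

**Verification Problem 1 (Coverability).** Given a system and a multiset of ports, the *target*, is there a reachable configuration in which the messages and the topmost calls of the processes include tokens on all these ports, counted with multiplicity?

**Definition 3.** A system is *$K$-shaped*, for $K\ge1$, if no process of a reachable configuration contains more than $K$ calls.

The commands on a stack remain unrestricted. The syntactic criterion of [13, Proposition 1] carries over. Suppose that procedures have weights in $\{0,\dots,h\}$, and that in each rule $A(\vec x)\to a\,\alpha$ no call in $\alpha$ is heavier than $A$ and all but the last are lighter. If rules contain at most $w$ calls, the system is $(wh+1)$-shaped: by induction, a call of weight $g$ has at most $w(h-g)$ calls below it.

**Example 2.** In Example 1, `toLog` and `toLock` have rank 0 and events have type $\mathsf{com}_0$. Jobs have rank 1, subscribers have type $\mathsf{com}_0\to\mathsf{com}_1$, and `retry` has type $(\mathsf{com}_0\to\mathsf{com}_1)\to\mathsf{com}_0\to\mathsf{com}_1$. The three kinds of broker message are channels of rank 2. The program is a 1-shaped system of depth 2, and mutual exclusion fails exactly when the target $[\mathtt{critical},\mathtt{critical}]$ is coverable.

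## 3 An Alternative Semantics

Commands only emit, so executing them early does no harm. We may therefore fold each block of commands on a stack into one closure, and run it atomically when it reaches the top. This is the caching idea of [13]. A shaped process then becomes a single token.

**Definition 4.** A *closure net* of depth $k$ consists of ports, now called *places*, commutative procedures, an initial marking and finitely many transitions, some of them *accepting*. A *marking* is a finite multiset of tokens. A transition has the form

$$p_1(\vec x_1),\dots,p_l(\vec x_l)\ \Rightarrow\ M,$$

where the variables are pairwise distinct and $M$ is a command over them. It gives a step $w\to w'$ if, for some substitution $\theta$ of closures and some $\mu$,

$$\pi:=[p_1(\vec x_1\theta),\dots,p_l(\vec x_l\theta)]\le w,\qquad M\theta\Downarrow_{\mathsf{part}}\mu,\qquad w'\le(w\ominus\pi)\oplus\mu .$$

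A run is *accepting* if its last step uses an accepting transition. A net is *plain* if it has no commutative procedures and all arguments of places are commands.

Steps may lose tokens. This does not affect acceptance and is convenient in the proofs.

**Verification Problem 2 (Net Coverability).** Does a given closure net have an accepting run from its initial marking?

**Theorem 1 (Reduction).** Let $k\ge1$.

1. From a system of depth $k$, a number $K$ and a target, one can build two closure nets of depth $k$ in elementary time. The first accepts if and only if the system is not $K$-shaped. If the system is $K$-shaped, the second accepts if and only if the target is coverable.
2. Net coverability for plain nets of depth $k$ reduces in polynomial time to coverability for 1-shaped systems of depth $k$ that have a single process, no commutative procedures, and only commands as arguments.

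## 4 Deciding Coverability

Fix a closure net of depth $k\ge1$ whose transitions consume at most $m\ge1$ tokens.

### 4.1 A Finite Model of Closures

A *cap vector* of *height* $j\le k+1$ is a tuple $b=(b_0,\dots,b_{j-1})$ of natural numbers. It is *full* if $j=k+1$. A multiset is *$b$-bounded* if it has at most $b_r$ tokens of rank $r$ for each $r<j$. Higher ranks are unconstrained.

Given a full $b$, we define finite ordered sets by induction on the rank $r$.

- $T_r$ is the set of *abstract tokens* $p(d_1,\dots,d_n)$, where $p$ has rank $r$ and argument types $\tau_i$, and $d_i\in D_{\tau_i}$. Tokens on the same place are compared componentwise.
- $O_r$ is the set of $b$-bounded multisets over $T_0\cup\dots\cup T_r$.
- $D_{\mathsf{com}_r}$ is the powerset of $O_r\times\{\mathsf{part},\mathsf{done}\}$, ordered by inclusion.
- $D_{\sigma\to\tau}$ is the set of monotone maps $D_\sigma\to D_\tau$, ordered pointwise.

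The induction is well founded because the arguments of a place have lower rank than the place. For multisets of abstract tokens, write $a\sqsubseteq a'$ if some injection sends each token of $a$ to a token of $a'$ that is at least as large.

Application is interpreted as application. With all multisets ranging over the appropriate $O_r$, the other symbols are interpreted by

$$
\begin{aligned}
[\![\mathsf{skip}]\!]&=\{([\,],\mathsf{part}),([\,],\mathsf{done})\},\\
[\![p!]\!]\,\vec d&=\{(a,f)\mid a\sqsubseteq[p(\vec d)]\},\\
[\![;]\!]\,X\,Y&=\{(a,\mathsf{part})\in X\}\cup\{(a\oplus a',f)\mid(a,\mathsf{done})\in X,\ (a',f)\in Y\},\\
[\![C]\!]\,\vec d&=\{([\,],\mathsf{part})\}\cup\textstyle\bigcup_{C\vec x\to M}[\![M]\!][\vec d/\vec x].
\end{aligned}
$$

We take the least solution of the last family of equations. We put $[\![p(\vec V)]\!]=p([\![\vec V]\!])$ and extend this to multisets.

**Lemma 1 (Adequacy).** Let $M$ be a closed command of rank $r$ and let $a\in O_r$. Then $(a,f)\in[\![M]\!]$ if and only if $M\Downarrow_f\mu$ for some $\mu$ with $a\sqsubseteq[\![\mu]\!]$.

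A term of rank $r$ involves only subterms and rules of rank at most $r$. Hence the denotation of a token of rank at most $j$ depends only on $b_0,\dots,b_{j-1}$. For $b$ of height $j$, call two such tokens *$b$-equivalent* if they have the same denotation. There are finitely many equivalence classes.

### 4.2 Bounding the Length of Runs

Let $\Phi$ be any set of tokens, thought of as available for free. A *$\Phi$-step* is like a step, except that any of the consumed tokens may be drawn from $\Phi$ instead of the marking. A *$(b,\Phi)$-run* is a sequence of $\Phi$-steps all of whose markings are $b$-bounded. Ordinary runs are $(\epsilon,\emptyset)$-runs, where $\epsilon$ is the cap vector of height 0.

We use two simple facts about an accepting run of length $\ell$.

- *Monotonicity.* The run can start from any larger $b$-bounded marking, since its first step can discard the surplus.
- *Trimming.* Deleting from each marking the tokens that are never consumed gives a run of the same length whose markings have at most $m\ell$ tokens.

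For full $b$, define *abstract steps* on $O_k$ as follows. A transition leads from $a$ to $a'$ if, for some values $\vec d$ of its variables:

- its left-hand side splits as $\varphi\oplus\pi$, where $\varphi$ consists of denotations of tokens in $\Phi$ and $\pi\le a$; and
- $a'=\rho\oplus\nu$, where $\rho\le a\ominus\pi$ and $(\nu,\mathsf{part})\in[\![M]\!][\vec d/\vec x]$ for the command $M$ of the transition.

**Lemma 2 (Abstraction).** Let $b$ be full and let $w$ be $b$-bounded. A sequence of transitions labels a $(b,\Phi)$-run from $w$ if and only if it labels a path of abstract steps from $[\![w]\!]$.

**Corollary 1 (Replacement).** Let $b$ have height $j\le k$, and let $w'$ arise from $w$ by replacing tokens of rank $j$ with $b$-equivalent ones. If $w$ has an accepting $(b,\Phi)$-run, then $w'$ has one of the same length.

*Proof.* Trim the run, of length $\ell$, so that it starts from some $w_0\le w$. Extend $b$ to a full vector $b'$ using the cap $m\ell$. The trimmed run is a $(b',\Phi)$-run. The part $w_0'\le w'$ that corresponds to $w_0$ has the same denotation as $w_0$ in the model for $b'$. Apply Lemma 2 in both directions, and then monotonicity. ∎

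Let $\mathrm{len}(b,\Phi)\in\mathbb N\cup\{\infty\}$ be the least $\ell$ such that every marking with an accepting $(b,\Phi)$-run has one of length at most $\ell$. We write $b\cdot y$ for $b$ extended by the cap $y$. The next lemma is the core of the proof.

**Lemma 3.**

1. If $b$ is full, then $\mathrm{len}(b,\Phi)\le|O_k|$.
2. Let $b$ have height $j\le k$, and let $\kappa_1,\dots,\kappa_d$ be the $b$-equivalence classes of tokens of rank $j$ that are not contained in $\Phi$. If $L\ge1$ and $\mathrm{len}(b,\Phi\cup\kappa_i)\le L$ for all $i$, then
$$\mathrm{len}(b,\Phi)\le\max\{L,\ \mathrm{len}(b\cdot dmL,\ \Phi)\}.$$

*Proof.* A shortest accepting abstract path takes at most one step from each element of $O_k$. So the first claim follows from Lemma 2.

For the second, take an accepting $(b,\Phi)$-run $w_0\to\dots\to w_\ell$. We may assume that $w_\ell$ is empty and that no marking contains a token of $\Phi$, since such tokens can be drawn for free. Every token of rank $j$ in a marking then lies in some $\kappa_i$. Call a marking *crowded* if it has at least $mL$ tokens in one of these classes. If no marking is crowded, the run is a $(b\cdot dmL,\Phi)$-run and the claim follows.

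Otherwise let $w_t$ be the first crowded marking, say for the class $\kappa$. Let $w^\circ$ be $w_t$ without its tokens in $\kappa$. The rest of the run shows that $w^\circ$ has an accepting $(b,\Phi\cup\kappa)$-run, so it has one of length at most $L$. This short run draws from $\kappa$ a multiset $\varphi$ of at most $mL$ tokens.

Since $b$ does not constrain rank $j$, we can put $\varphi$ into the starting marking and keep each of its tokens until it is used. This gives an accepting $(b,\Phi)$-run of length at most $L$ from $w^\circ\oplus\varphi$. By Corollary 1, we may replace $\varphi$ with equally many of the tokens that $w_t$ has in $\kappa$. After trimming, we have an accepting $(b,\Phi)$-run of length at most $L$ from some $w'\le w_t$, in which every marking has at most $mL$ tokens.

If $t=0$, we are done by monotonicity. Otherwise follow $w_0\to\dots\to w_{t-1}\to w'$, discarding the surplus in the last step, and continue with the short run. This is an accepting $(b\cdot dmL,\Phi)$-run from $w_0$. Hence $w_0$ has such a run of length at most $\mathrm{len}(b\cdot dmL,\Phi)$, and that run is also a $(b,\Phi)$-run. ∎

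Each use of the second clause either frees a class or increases the height. It follows that $\mathrm{len}(\epsilon,\emptyset)$ is finite. Unfolding the recurrence gives an explicit bound.

**Proposition 1.** A closure net of size $n$ and depth $k\ge1$ satisfies $\mathrm{len}(\epsilon,\emptyset)\le F_{k+1}^{\,cn^3}(n)$, for an absolute constant $c$.

**Theorem 2.** For each $k\ge1$, the following problems are in $\mathbf F_{k+2}$, with no restriction on the order of types and with $K$ part of the input:

1. net coverability at depth $k$;
2. whether a system of depth $k$ is $K$-shaped;
3. coverability for $K$-shaped systems of depth $k$.

When $k$ is also part of the input, they are in $\mathbf F_\omega$.

*Proof.* Let $\ell$ be the bound of Proposition 1, and take the cap $m\ell$ at every rank. By trimming and monotonicity, the net accepts if and only if it has an accepting run within these caps. By Lemma 2, this is a reachability question in the finite graph on $O_k$.

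All sets of the model have size at most $F_2^{O(n^2)}(m\ell)$ (Appendix C). The denotations are computed by fixed-point iteration on tables, so the whole algorithm takes time $F_2^{O(n^2)}(m\ell)$. This is at most $F_{k+1}^{O(n^3)}(n)\le F_{k+2}(O(n^3))$, and also at most $F_\omega(O(n^3))$ since $k\le n$. Theorem 1 transfers the bounds to systems. ∎

## 5 Lower Bounds and the Limits of Decidability

### 5.1 Hardness at Every Depth

In a plain net, a closed command has exactly one complete evaluation, and its other evaluations emit less. Extra tokens never disable a transition. For plain nets we may therefore assume that evaluations are complete and that no token is lost.

A *transducer* is a plain net in which each transition is silent, reads one letter, or writes one letter. The letters are $\mathsf{tick}$ and $\mathsf{tock}$. For a language $L$, let $\mathcal A(L)$ be the set of words that $\mathcal A$ writes on runs that read a word of $L$.

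The composition $\mathcal A\rhd\mathcal B$ is the disjoint union in which the writing transitions of $\mathcal A$ and the reading transitions of $\mathcal B$ are replaced by silent transitions, one for each pair with the same letter. Such a transition consumes both left-hand sides and runs both commands. Thus $(\mathcal A\rhd\mathcal B)(L)=\mathcal B(\mathcal A(L))$.

For $N\ge1$, the *clock* $\mathit{Clk}_N$ is the set of prefixes of $(\mathsf{tick}^{N-1}\mathsf{tock})^\omega$. A transducer $\mathcal A$ is a *$G$-amplifier* if $\mathcal A(\mathit{Clk}_N)=\mathit{Clk}_{G(N)}$ for all $N\ge1$.

**Lemma 4.** From a $G$-amplifier of depth $k$ one can construct, in polynomial time, an amplifier of depth $k+1$ for the function $N\mapsto G^N(1)$.

The new amplifier uses its input clock to simulate a chain of $N$ copies of the old one. Each token is tagged with the number of its copy. Tags are closures, which is why the depth grows by one.

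**Theorem 3.** For each $k\ge1$, coverability for shaped systems of depth $k$ is $\mathbf F_{k+2}$-complete. When $k$ is part of the input, it is Ackermann-complete. Hardness holds already for 1-shaped systems with a single process, no commutative procedures, and only commands as arguments.

### 5.2 Undecidability

**Theorem 4.** The following problems are undecidable, even for systems with a single process and only commands as arguments:

1. coverability at depth 1 without the shape constraint;
2. coverability for 2-shaped systems of depth 1, if commands may receive on channels of rank 0;
3. coverability for 1-shaped systems, if ranks are dropped so that a channel may carry commands that send on it;
4. reachability of the empty configuration for 1-shaped systems of depth 1.

The first item contrasts with the case without closures. There a single unrestricted process is a pushdown vector addition system, for which even reachability is decidable [12].

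## 6 Related Work and Discussion

*Shaped Stacks.* The shape constraint and the caching of commutative effects come from [13]. The closest technical predecessor is the sequel [14], which proves Tower-completeness through nets whose tokens accumulate and release plain tokens. Its upper bound also adapts Rackoff's technique, and its lower bound uses a ruler construction. In our terms it concerns depth 1, with closures that are commands and are never copied or passed on. Theorem 2 removes these limits, and Theorem 3 locates every higher depth.

*Asynchronous Procedure Calls.* Safety for first-order asynchronous programs is decidable [22] and ExpSpace-complete [11]. Majumdar, Thinniyam and Zetzsche [16] prove decidability when handlers are recursion schemes. Such a program is a closure net whose places have no arguments: a transition consumes a global state and a task, runs the handler, and then emits the new state. Theorem 2 additionally lets tasks and the global state carry closures. They also show that exact reachability is undecidable at order 2. Theorem 4 shows that copying commands is already enough.

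*Higher-Order Concurrency.* Yasukata, Kobayashi and Matsuda [23] decide pairwise reachability for higher-order threads that synchronise through nested locks and joins. Ranking channels or regions is a known device for proving termination of higher-order concurrent programs [7, 2]. We use it with unrestricted recursion, to obtain a finite model. Finite models of recursion schemes are standard [1, 20], and Lemma 1 is proved by the usual logical relation. The new step is to choose the model rank by rank inside Rackoff's induction.

*Extensions of Petri Nets.* Rackoff's technique [18] has been applied to certain affine nets [6]. Nested counter systems [9, 4] also have tokens that contain tokens, but their inner tokens can be removed individually, and their coverability problem is $\mathbf F_{\varepsilon_0}$-complete. Our lower bound follows Lipton's method of building large counters from small ones [15]. It borrows the name and the role of amplifiers from [8], and the simulation of a succinctly described net has a precedent in [5].

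**Future Directions and Conclusion.** Safety remains decidable when shaped processes exchange commutative closures of any order over ranked channels, and its complexity is governed by the number of ranks. Our method concerns finite runs only, and we do not know whether termination is decidable. Theorem 4 relies on closures, so it does not settle exact reachability in the original model of [13].

## A Proof of Theorem 1

Keep every port as a place. For each sequence $A_1\dots A_j$ of non-commutative procedures with $1\le j\le K$, add a place $\langle A_1\dots A_j\rangle$ of rank $k$. Its token $\langle A_1\dots A_j\rangle(\vec V_1,Z_1,\dots,\vec V_j,Z_j)$, where $Z_i:\mathsf{com}_{k-1}$, *represents* the process

$$A_1(\vec V_1)\,\lfloor Z_1\rfloor\cdots A_j(\vec V_j)\,\lfloor Z_j\rfloor .$$

A message represents itself, and a call represents the process consisting of that call. The initial marking is $[\mathit{Main}]$. Each non-commutative procedure $A$ has a *start transition* $A(\vec x)\Rightarrow\langle A\rangle!\,\vec x\ \mathsf{skip}$.

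For each place $\langle A_1\dots A_j\rangle$ and each rule $A_1(\vec x_1)\to a\,\alpha$, take fresh variables and factor

$$\alpha\,z_1\,A_2(\vec x_2)\,z_2\cdots A_j(\vec x_j)\,z_j\ =\ \beta_0\,B_1(\vec N_1)\,\beta_1\cdots B_l(\vec N_l)\,\beta_l ,$$

where the $\beta_i$ are words of commands. Let $\bar\beta:\mathsf{com}_{k-1}$ be the sequential composition of $\beta$, so that $\lfloor\bar\beta\rfloor=\lfloor\beta\rfloor$. The corresponding transition consumes $\langle A_1\dots A_j\rangle(\vec x_1,z_1,\dots,\vec x_j,z_j)$, and also $c(\vec y)$ if $a=c?(\vec y)$. If $l\le K$, its command is

$$\hat a\ ;\ \bar\beta_0\ ;\ \langle B_1\dots B_l\rangle!\ \vec N_1\,\bar\beta_1\cdots\vec N_l\,\bar\beta_l .$$

Here $\hat a$ is $a$ if $a$ is an emission and $\mathsf{skip}$ otherwise. The last factor is omitted when $l=0$.

In the first net, the transitions with $l>K$ are the accepting ones and have command $\mathsf{skip}$. In the second net they are omitted. The accepting transitions of the second net consume, for each port $p$ of the target, one token on $p$ or on a place $\langle p\dots\rangle$. Both nets have elementary size.

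### A.1 Direction: Net to System

We claim that the tokens of a marking reached by non-accepting transitions represent distinct messages and processes of a reachable configuration. Start transitions preserve this. For any other transition, the represented process performs step (3), and then steps (1) and (2) as in the chosen evaluation of $\bar\beta_0$.

A new stack token is emitted only after $\bar\beta_0$ has been evaluated completely, and it then represents the process. Messages and processes that no token represents are left untouched. Hence an enabled accepting transition witnesses a step to a process with more than $K$ calls in the first net, and coverage of the target in the second.

### A.2 Direction: System to Net

Take a run in which no process has more than $K$ calls. Cut the steps of each process into *segments*, each consisting of a step (3) and the steps (1) and (2) that follow it. Execute the segments atomically, in the order of their first steps. This only moves emissions earlier, so it gives a valid run to the same configuration.

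Each segment is matched by one transition, preceded by a start transition if it is the first segment of its process. If the segment leaves a call on top, we use a complete evaluation. Otherwise it is the last segment of its process, and we stop the evaluation where the segment stops. The final marking thus represents all messages and all processes that have a call on top.

This proves the claim for the second net. For the first, apply the argument to the part of a run that precedes its first violation of the bound $K$.

### A.3 Plain Nets

Turn the places into channels. The single process sends the initial marking. It then repeatedly chooses a transition, receives its tokens one at a time, and works through the word $\lfloor M\rfloor$ for its command $M$.

A letter $p!\,\vec N$ of this word is performed as an action. Every other letter is a variable of rank less than $k$, which is pushed above the call that continues the loop. After receiving the tokens of an accepting transition, the process calls a procedure $\mathit{Goal}$.

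The stack never holds more than one call, and the completed iterations are exactly the lossless steps with complete evaluation. So $[\mathit{Goal}]$ is coverable if and only if the net accepts. ∎

## B Proofs of Lemmas 1 and 2

Say that $M$ *realises* $(a,f)$ if $M\Downarrow_f\mu$ for some $\mu$ with $a\sqsubseteq[\![\mu]\!]$. The evaluation rules give the following:

$(*)$ $(M;N)\Downarrow_f\mu$ holds exactly when either $f=\mathsf{part}$ and $M\Downarrow_{\mathsf{part}}\mu$, or $\mu=\mu_1\oplus\mu_2$ with $M\Downarrow_{\mathsf{done}}\mu_1$ and $N\Downarrow_f\mu_2$.

**Lemma 1, "if".** We use induction on the number of evaluation steps and then on the size of $M$. The cases $\mathsf{skip}$ and $p!\,\vec V$ are immediate.

For $M;N$, use $(*)$. In its first case $a$ lies in the set $O_i$ for the rank $i$ of $M$, and the induction hypothesis applies. In its second case $a$ splits as $a_1\oplus a_2$ with $a_i\sqsubseteq[\![\mu_i]\!]$. Both parts are bounded and have the right ranks, so the induction hypothesis applies to each.

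For $C\,\vec V$, an evaluation with no steps gives only $([\,],\mathsf{part})$. Any other evaluation starts with a rule $C\,\vec x\to M'$ and continues as a shorter evaluation of $M'[\vec V/\vec x]$. The denotation of this term is contained in $[\![C\,\vec V]\!]$.

**Lemma 1, "only if".** Define a relation $\prec$ by induction on types. For a closure $V:\tau_1\to\dots\to\tau_n\to\mathsf{com}_r$, let $d\prec V$ hold if

- $d\le[\![V]\!]$, and
- whenever $e_i\prec W_i$ for all $i$, the command $V\,\vec W$ realises every element of $d\,\vec e$.

If $d\prec V$ and $e\prec W$, then $d\,e\prec V\,W$. Each constant is related to its interpretation. For $(;)$ this follows from $(*)$. For $p!$ it holds because $e_i\prec W_i$ implies $p(\vec e)\le[\![p(\vec W)]\!]$.

Let $\eta_0\le\eta_1\le\cdots$ be the fixed-point iterates for the procedures, starting from the least element. Clearly $\eta_0(C)\prec C$. Suppose that $\eta_i(C)\prec C$ for all $C$, and let $\vec e\prec\vec W$. By induction on terms, the value of any $M$ under $\eta_i$ and $[\vec e/\vec x]$ is related to $M[\vec W/\vec x]$. By rule (1), $C\,\vec W$ therefore realises every element of $\eta_{i+1}(C)\,\vec e$. Since also $\eta_{i+1}(C)\le[\![C]\!]$, we get $\eta_{i+1}(C)\prec C$.

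The model is finite, so the iterates reach the least solution. Hence $[\![M]\!]\prec M$ for every closed $M$. ∎

**Lemma 2.** Consider a $\Phi$-step $w\to w'$ between bounded markings, with $\pi$ the tokens taken from $w$. Write $w'=\rho\oplus\nu$, where $\rho\le w\ominus\pi$ and $\nu\le\mu$. As $\nu$ is bounded, Lemma 1 gives $([\![\nu]\!],\mathsf{part})\in[\![M\theta]\!]$. So there is an abstract step from $[\![w]\!]$ to $[\![w']\!]$.

Conversely, suppose that $a\sqsubseteq[\![w]\!]$ and that there is an abstract step from $a$ to $\rho\oplus\nu$. Let $\pi'$ and $\rho'$ be the disjoint parts of $w$ that dominate $\pi$ and $\rho$ token by token. Choose tokens of $\Phi$ with the denotations $\varphi$. Together with $\pi'$, they define a substitution $\theta$ with $\vec d\le[\![\vec x\theta]\!]$.

By monotonicity, $(\nu,\mathsf{part})\in[\![M\theta]\!]$. By Lemma 1, $M\theta\Downarrow_{\mathsf{part}}\mu$ for some $\mu$ that has a part $\nu'$ dominating $\nu$ token by token. Then $w\to\rho'\oplus\nu'$ is a $\Phi$-step. Its result is bounded, and its denotation dominates $\rho\oplus\nu$. Induction along the path completes the proof. ∎

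## C Proof of Proposition 1

Let $n\ge2$ bound $k+1$, $m$, the number of places, the arities and the sizes of the types in the net. Suppose that all caps are at most $x$, where $x\ge n$.

The sets of the model are formed by sums and products of at most $n$ sets, multisets of size at most $nx$, powersets and function spaces. Each operation raises a size bound $y\ge x$ by a constant number of exponentials, and the operations are nested $O(n)$ deep per rank. So, for an absolute constant $c_0$, the sets $T_r$, $O_r$ and $D_\tau$ all have size at most

$$s(x):=F_2^{\,c_0n^2}(x).$$

Let $H_j(x)$ be the supremum of $\mathrm{len}(b,\Phi)$ over all $\Phi$ and all $b$ of height $j$ with entries at most $x$. For fixed $b$, we construct numbers $L_d$ that bound $\mathrm{len}(b,\Phi)$ whenever at most $d$ classes of rank $j$ are not contained in $\Phi$. There are at most $s=s(x)$ classes in all.

*Height $k$.* The sets $O_{k-1}$ and $T_k$ do not depend on the last cap. With last cap $y$ we therefore have $|O_k|\le s(y+1)^s$. For $L\ge s\ge d$,

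$$s(dmL+1)^s\le L(L^3+1)^s\le L^{5s}.$$

By Lemma 3 we may take $L_{-1}=s$ and $L_d=L_{d-1}^{5s}$. Hence $H_k(x)\le s^{(5s)^{s+1}}$. We can thus fix $q=O(n^2)$ such that, for all $x\ge n$,

$$H_k(x)\le F_2^{\,q}(x)\qquad\text{and}\qquad(q+2)(s(x)+1)\le F_2^{\,q-1}(x).$$

*Heights $1\le j<k$.* We show $H_j(x)\le F_{k+2-j}^{\,q}(x)$ by downward induction. Put $i=k+1-j\ge2$. For $L\ge s\ge d$, all entries of $b\cdot dmL$ are at most $L^3$, and

$$H_{j+1}(L^3)\le F_i^{\,q}(L^3)\le F_i^{\,q+2}(L).$$

By Lemma 3 we may take $L_{-1}=s$ and $L_d=F_i^{\,q+2}(L_{d-1})$. With $t=(q+2)(s+1)$, this gives

$$H_j(x)\le F_i^{\,t}(s)\le F_{i+1}(t)\le F_{i+1}^{\,q}(x).$$

*Height 0.* The classes are the places of rank 0, so there are at most $n$ of them. We have $H_1\le F_{k+1}^{\,q}$, and the same recurrence can start from $L_{-1}=n$. It gives

$$\mathrm{len}(\epsilon,\emptyset)\le F_{k+1}^{\,(q+2)(n+1)}(n).\qquad∎$$

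## D Proofs of Lemma 4 and Theorem 3

**Lemma 4.** Let $\mathcal A$ be the given amplifier. Let $\mathcal A^N$ be the composition of $N$ copies of it, numbered $0,\dots,N-1$. Then $\mathcal A^N(\mathit{Clk}_1)=\mathit{Clk}_{G^N(1)}$, and $\mathit{Clk}_1=\mathsf{tock}^*$. We construct $\mathcal A'$, independently of $N$, with $\mathcal A'(\mathit{Clk}_N)=\mathcal A^N(\mathit{Clk}_1)$.

We describe $\mathcal A'$ as a nondeterministic sequential program with finitely many registers, which hold commands of rank at most $k$. Its state is a unique token on one of several control places of rank $k+1$, with the registers as arguments. Every transition consumes and replaces this token. If the program blocks, nothing more is written.

There are two further places $u,v$ of rank 0. For each place $p$ of $\mathcal A$, with rank $r$ and arguments $\mathsf{com}_{j_1},\dots,\mathsf{com}_{j_l}$, there is also a place $p$ of rank $r+1$ with arguments

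$$\mathsf{com}_0,\ \mathsf{com}_0,\ \mathsf{com}_{j_1+1},\ \dots,\ \mathsf{com}_{j_l+1}.$$

A *round* consists of reading the input up to and including the next $\mathsf{tock}$. It contains $N-1$ ticks.

*Tags.* A *tag of index* $i\in\{0,\dots,N-1\}$ is a pair $z=(z^+,z^-)$ of commands of rank 0. The command $z^+$ emits $i$ tokens on $u$ and $N-1-i$ on $v$, while $z^-$ emits $N-1-i$ on $u$ and $i$ on $v$.

To guess a tag, start from $(\mathsf{skip},\mathsf{skip})$ and read a round. At each tick, either append $u!$ to $z^+$ and $v!$ to $z^-$, or append $v!$ to $z^+$ and $u!$ to $z^-$. The result is always a tag, and every index can be obtained. Always making the same choice builds a tag of index $N-1$, or of index 0.

*Comparing tags.* For $\delta\in\{0,1\}$, the routine $\mathrm{test}(z,y,\delta)$ starts with $u$ and $v$ empty and runs $z^+$ and $y^-$. If $\delta=1$, it then emits a token on $u$ and takes one from $v$. Put $e=\mathrm{index}(z)+\delta-\mathrm{index}(y)$. Now $u$ holds $N-1+e$ tokens and $v$ holds $N-1-e$.

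The routine next reads a round, taking one token from $u$ and one from $v$ at each tick. It can finish if and only if $e=0$, and it then leaves both places empty.

*Encoding.* For a term $M$ of $\mathcal A$, obtain $M^z$ by raising all ranks by one and inserting $z^+,z^-$ as the first two arguments of every $p!$. A token $p(y^+,y^-,\vec V')$ *encodes* $p(\vec V)$ in copy $i$ if $\vec V'$ arises from $\vec V$ by such raising and insertion, and $y$ and all inserted tags have index $i$.

To *simulate a transition at $z$*, take one token $p(y^+,y^-,\vec x)$ for each $p(\vec x)$ on its left-hand side, and perform $\mathrm{test}(z,y,0)$ on each. Then run $M^z$, where $M$ is the command of the transition. If the tests succeed, this consumes and emits exactly the encodings of the tokens that the transition consumes and emits in copy $\mathrm{index}(z)$.

*The program.* Let $M_0$ be a command that emits the initial marking of $\mathcal A$. The program builds a tag $z$ of index 0 and enters a loop. Each iteration runs $M_0^z$ and then makes one of two choices:

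- build $y$ of index $N-1$, perform $\mathrm{test}(z,y,0)$ and exit; or
- guess $y$, perform $\mathrm{test}(z,y,1)$ and set $z:=y$.

On exit, every copy has been initialised exactly once. The main loop then repeatedly chooses among four options.

1. Guess $z$ and simulate a silent transition at $z$.
2. Guess $z$ and $y$, and perform $\mathrm{test}(z,y,1)$. Simulate a writing transition at $z$, and a transition that reads the same letter at $y$.
3. Build $z$ of index 0 and simulate a transition that reads $\mathsf{tock}$ at $z$.
4. Build $z$ of index $N-1$, simulate a writing transition at $z$, and finally write its letter.

At the head of the main loop, $u$ and $v$ are empty and the tagged tokens encode a marking of $\mathcal A^N$. Every completed iteration is a step of $\mathcal A^N$ on input from $\mathsf{tock}^*$, with the same output. Incomplete iterations write nothing. Conversely, every such step can be simulated, because $\mathit{Clk}_N$ supplies as many rounds as are needed. Hence $\mathcal A'(\mathit{Clk}_N)=\mathcal A^N(\mathit{Clk}_1)$. ∎

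**Theorem 3.** The upper bounds are Theorem 2. For the lower bounds, put $G_1(N)=2N$ and $G_{i+1}(N)=G_i^N(1)$. A finite-state transducer that copies its input, but turns every odd-numbered $\mathsf{tock}$ into a $\mathsf{tick}$, is a $G_1$-amplifier of depth 0. By Lemma 4 there is a $G_{k+1}$-amplifier $\mathcal A_k$ of depth $k$, computable from $k$ in elementary time.

Each $G_i$ is monotone and satisfies $G_i(N)\ge2N$. We claim that

$$2F_i(x)+2\le G_i(2x+2).$$

For $i=1$ this is an equality. If it holds for $i$, then

$$2F_i^{x+1}(x)+2\le G_i^{x+1}(2x+2)\le G_i^{x+1}\big(G_i^{x+1}(1)\big)=G_{i+1}(2x+2).$$

For $\alpha\ge3$, it is $\mathbf F_\alpha$-hard to decide whether a deterministic Minsky machine of size $n$ halts, given that its counters sum to at most $F_\alpha(n)$ [21, Section 2.3.2]. Take such a machine for $\alpha=k+2$ and compose $2n+2$ copies of $\mathcal A_k$. In the first copy, make the transitions that read $\mathsf{tock}$ silent and delete those that read $\mathsf{tick}$. The resulting net writes $\mathit{Clk}_N$, where $N=G_{k+2}(2n+2)>F_{k+2}(n)$.

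Compose it with a net of depth 0 that simulates the machine. For each counter, this net has places $x$ and $\bar x$ that hold $N-1$ tokens in total. It uses one round per counter to fill $\bar x$. Increments and decrements move a token between the two places. A zero test uses one round to take $N-1$ tokens from $\bar x$, and another to put them back. The halting state enables an accepting transition.

This plain net has depth $k$ and accepts if and only if the machine halts. For $\alpha=\omega$, use the same construction with $k=n$. Theorem 1(2) transfers both bounds to systems. ∎

## E Proof of Theorem 4

**Item 1.** We reduce from the question whether a two-counter machine, started at zero, halts with both counters zero. The process guesses a path to the halting state together with counter values $x_0=0,x_1,\dots,x_T=0$. It guesses the value 0 wherever a zero test requires it. It must then verify $x_{i+1}=x_i+\delta_i$, where $\delta_i\in\{-1,0,1\}$ is the effect of instruction $i$. We describe this for one counter. The other is treated in the same way on separate channels.

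Use channels $u_0,u_1,v_0,v_1$ of rank 0, with indices taken modulo 2. The value $x_i$ is guessed by a loop with $x_i$ iterations. Each iteration does three things:

- it pushes a call that receives once from $u_{i-1}$ and once from $v_i$ (these calls form *block $i$*);
- it appends $u_i!$ to a closure $U_i$, initially $\mathsf{skip}$;
- it appends $v_{i-1}!$ to a closure $V_i$, initially $\mathsf{skip}$.

After block $i+1$ the process pushes *check $i$*, which first runs $U_i$ and $V_{i+1}$. If $\delta_i=1$, the check then sends on $u_i$ and receives from $v_i$. If $\delta_i=-1$, it sends on $v_i$ and receives from $u_i$. Only boundedly many closures are kept as parameters at any time. When the guessing ends, the stack unwinds towards a call $\mathit{Goal}$ at its bottom.

The stack is unwound in the order

$$\dots,\ \text{check } i,\ \text{block } i+1,\ \text{check } i-1,\ \text{block } i,\ \text{check } i-2,\ \dots$$

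Suppose that $u_i$ and $v_i$ are empty before check $i$. That check leaves $x_i+\delta_i$ messages on $u_i$ and $x_{i+1}-\delta_i$ on $v_i$. Before either channel is supplied again, block $i+1$ takes $x_{i+1}$ messages from $u_i$ and block $i$ takes $x_i$ from $v_i$. These demands can be met if and only if $x_{i+1}=x_i+\delta_i$, and both channels are then empty again. Blocks 0 and $T$ are empty. By induction, $[\mathit{Goal}]$ is coverable if and only if the machine halts as required.

**Item 2.** In the same construction, replace the pushed calls that receive by commands that receive. Only the guessing procedure and $\mathit{Goal}$ remain as calls.

**Item 3.** Take a channel $c$ that carries one command and a channel $z$ without arguments. Represent 0 by $V_0=z!$ and $n+1$ by $V_{n+1}=c!\,V_n$. The process keeps two such closures as parameters, and increments a counter by applying $c!$.

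To test and decrement a counter, it runs the closure, which emits exactly one message. It then receives either from $z$, in which case the counter was zero, or from $c$, which yields the predecessor. The channels are empty at all other times, so this simulates a two-counter machine exactly.

**Item 4.** For polynomials $P,Q$ with natural coefficients, it is undecidable whether $P(\vec x)=Q(\vec x)$ has a solution in natural numbers [17]. For each monomial $g$ that divides a monomial of $P$ or $Q$, the process keeps two closures of rank 0. They send exactly $g(\vec x)$ messages, one on a channel $u$ and the other on a channel $v$, where $\vec x$ is the current guess. Initially $\vec x=\vec 0$.

When a component of $\vec x$ is incremented, the binomial theorem expresses each new value $g(\vec x)$ as a fixed linear combination of old values with natural coefficients. So the closures can be updated by copying and sequential composition.

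At some point the process uses its closures to send $P(\vec x)$ messages on $u$ and $Q(\vec x)$ on $v$. It then receives any number of pairs, one message from each channel, and terminates. The empty configuration is reachable if and only if $P(\vec x)=Q(\vec x)$ has a solution. ∎
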